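\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{mathtools,amsthm,amssymb,esint,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\widetilde{\mathrm{Tr}}}
\newcommand{\cE}{\mathcal{E}^{DF}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

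\title{A short proof of the existence of minimizers\\ for the Dirac--Fock model of crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Catto, Meng, Paturel and S\'er\'e defined the Dirac--Fock ground state of a crystal by minimizing the energy over the periodic density matrices that lie in the positive spectral subspace of their own mean-field operator. They showed that it exists when the charges are small enough. We prove their theorem, under a weaker assumption, by the direct method. The main point is that the mean-field potential depends compactly on the density matrix, so the nonlinear constraint passes to weak limits. The self-consistent equation is then obtained from Schauder's theorem. We need neither a retraction nor a regularization of minimizing sequences.
\end{abstract}

\section{Introduction}

Electrons close to a heavy nucleus have to be described relativistically. The Dirac--Fock (DF) model, which goes back to Swirles \cite{Swirles}, does so by putting the Dirac operator in place of the Laplacian in the Hartree--Fock energy. The resulting functional has no lower bound, so even the definition of a ground state requires some thought.

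For atoms and molecules, solutions of the DF equations were found by Esteban and S\'er\'e \cite{ES} and by Paturel \cite{Pat} with min-max methods, and by Huber and Siedentop \cite{HS} with a fixed-point iteration. S\'er\'e \cite{Sere} proposed to minimize the energy over the density matrices $\gamma$ such that $\gamma=P_\gamma^+\gamma P_\gamma^+$, where $P^+_\gamma$ is the positive spectral projector of the mean-field operator. For crystals, the Hartree--Fock theory is due to Catto, Le Bris and Lions \cite{CLL}, and its minimizers were studied by Ghimenti and Lewin \cite{GL}. Catto, Meng, Paturel and S\'er\'e \cite{CMPS} joined these two lines of work. They introduced the periodic DF model and proved that it has a minimizer, which solves a self-consistent equation.

The difficulty lies in the constraint $\gamma=P_\gamma^+\gamma P_\gamma^+$. Its stability under weak limits is left open in \cite[Section 3]{CMPS}, and again in the subsequent work of Catto and Meng \cite{CM}. The proof in \cite{CMPS} goes around this question. A uniformly $C^1$ retraction onto the constraint set is first built from an abstract theorem of \cite{Sere}. It serves to show that minimizing sequences almost solve a linearized problem. These sequences are then replaced by more regular ones, whose exchange kernels are equicontinuous in the quasi-momentum. Finally the spectral projectors of the two sequences are compared.

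We replace these steps by two observations. The first is that the mean-field potential $V_\gamma$ turns weak convergence of density matrices of bounded kinetic energy into \emph{norm} convergence of operators from $H^1$ to $L^2$ (Lemma~\ref{lem:compact}). The constraint therefore passes to the limit along an arbitrary minimizing sequence, and a minimizer exists. The second is that, once a minimizer is known, the Euler--Lagrange equation only requires one admissible competitor near each trial state $g$. Any solution of $\sigma=P^+_\sigma gP^+_\sigma$ is admissible, and the same compactness provides one through Schauder's theorem. The argument works under a single inequality, which follows from the two conditions assumed in \cite{CMPS}.

Several ingredients are borrowed. The penalization of the charge, the coercivity bound and the resolvent method for comparing spectral projectors are taken from \cite{Sere,CMPS}, and our fixed-point equation is a variant of S\'er\'e's iteration $\gamma\mapsto P^+_\gamma\gamma P^+_\gamma$. Meng \cite{Meng} showed that S\'er\'e's retraction changes the energy only at second order, and this was extended to crystals in \cite{CM}; Proposition~\ref{prop:competitor} rests on the same cancellation. The linearized problem is solved as in \cite{CDL,GL,CMPS}. Schauder's theorem was applied to the Hartree equations by Wolkowisky \cite{Wol}, and the splitting of the Coulomb potential in the appendix is a classical device of Ewald type. We prove everything that we need from these sources, and rely otherwise only on textbook results.

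\section{Setting of the model and main result}

\subsection{Notation and functional framework}

Fix the lattice constant $\ell>0$, the nuclear charge $z>0$, the number $q>0$ of electrons per cell, and the coupling constant $\alpha>0$. Put $q^+=\max\{q,1\}$. The lattice $\cL=\ell\mathbb Z^3$ and its dual $\cL^*=\frac{2\pi}{\ell}\mathbb Z^3$ have cells $Q_\ell=(-\frac\ell2,\frac\ell2]^3$ and $Q_\ell^*=[-\frac\pi\ell,\frac\pi\ell)^3$. The free Dirac operator $D=-i\boldsymbol\alpha\cdot\nabla+\beta$ on $L^2=L^2(\R^3;\C^4)$ has domain $H^1$ and satisfies $D^2=1-\Delta$. We write $\|\cdot\|$ for the operator norm. If $B$ is symmetric on $H^1$, interpolation between $B|D|^{-1}$ and its adjoint gives
\begin{equation}\label{eq:interp}
\big\||D|^{-1/2}B|D|^{-1/2}\big\|\le\big\|B|D|^{-1}\big\|.
\end{equation}

An operator $h$ is called periodic if it commutes with the translations of $\cL$. Its Bloch fibers $h_\xi$ act on the spaces $L^2_\xi$ of functions $\psi$ such that $e^{-i\xi\cdot x}\psi$ is $\cL$-periodic, with the norm of $L^2(Q_\ell;\C^4)$; see \cite[Section XIII.16]{RS}. With $\fint$ denoting the average, the trace per cell, the trace norm and the density are
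\[
\tr[h]=\fint_{Q_\ell^*}\Tr\, h_\xi\,d\xi,\qquad \|h\|_1=\tr[\,|h|\,],\qquad \rho_h(x)=\fint_{Q_\ell^*}\Tr_{\C^4}h_\xi(x,x)\,d\xi .
\]
The space $Y$ of bounded periodic operators is the dual of the separable space $\mathfrak S_{1,1}=\{h:\|h\|_1<\infty\}$. The notation $h_n\wto h$ always refers to this duality. We also set
\[
\|h\|_X=\big\||D|^{1/2}h|D|^{1/2}\big\|_1,\qquad
\|h\|_Z=\max\{\|h\|_X,\|h\|\},\qquad
\tn{h}=\max\{\|h\|_1,\|h\|\}\le\|h\|_Z ,
\]
and let $Z$ be the Banach space of self-adjoint $h\in Y$ with $\|h\|_Z<\infty$. If the periodic operator $A$ is form-bounded by $|D|$, then $\tr[Ah]$ stands for the trace per cell of the product of $|D|^{-1/2}A|D|^{-1/2}$ and $|D|^{1/2}h|D|^{1/2}$. For self-adjoint $B,B'\in Y$,
\begin{equation}\label{eq:module}
\|BhB'\|_Z\le\|B\|_{\cB}\|h\|_Z\|B'\|_{\cB},\qquad\text{where }\ \|B\|_{\cB}=\max\big\{\|B\|,\big\||D|^{1/2}B|D|^{-1/2}\big\|\big\}.
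\end{equation}
The sets of density matrices are
\[
\Gamma_{\le q}=\{\gamma\in Z:\ 0\le\gamma\le1,\ \tr[\gamma]\le q\},\qquad
\Gamma_q=\{\gamma\in\Gamma_{\le q}:\ \tr[\gamma]=q\}.
\]

\subsection{The periodic Dirac--Fock energy}

The periodic Coulomb potential and the exchange kernel are
\begin{equation}\label{eq:GW}
G_\ell(x)=\frac{4\pi}{\ell^3}\sum_{K\in\cL^*\setminus\{0\}}\frac{e^{iK\cdot x}}{|K|^2},\qquad
W_\ell^\infty(\eta,x)=\frac{4\pi}{\ell^3}\sum_{p\in\cL^*-\eta}\frac{e^{ip\cdot x}}{|p|^2}.
\end{equation}
For $h\in Z$ we define the symmetric periodic operator $V_h=\rho_h*G_\ell-W_h$, where the convolution is over $Q_\ell$ and
\begin{equation}\label{eq:Wh}
W_{h,\xi}\psi(x)=\fint_{Q_\ell^*}d\xi'\int_{Q_\ell}W_\ell^\infty(\xi'-\xi,x-y)\,h_{\xi'}(x,y)\,\psi(y)\,dy .
\end{equation}
The energy of \cite{CMPS} and its mean-field operator are
\[
\cE(\gamma)=\tr[(D-\alpha zG_\ell)\gamma]+\frac\alpha2\tr[V_\gamma\gamma],\qquad
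D_\gamma=D-\alpha zG_\ell+\alpha V_\gamma .
\]

The theorem is stated in terms of positive constants such that, for all $h\in Z$,
\begin{gather}
\big\|G_\ell|D|^{-1}\big\|\le C_G,\qquad
\big\|V_h|D|^{-1}\big\|\le C'_{EE}\tn h,\qquad
\big\||D|^{-1/2}V_h|D|^{-1/2}\big\|\le C_{EE}\tn h,\label{eq:const}\\
-C_0/\ell\le G_\ell\le C_H|D|,\qquad V_h\ge-C''_{EE}\tn h\quad\text{if }h\ge0.\label{eq:const2}
\end{gather}
Lemma~\ref{lem:hardy} shows that such constants exist. Any choice is allowed, in particular that of \cite{CMPS}. As in that paper, we put
\[
\kappa=\alpha(C_Gz+C'_{EE}q^+),\qquad
\lambda_0=1-\alpha\max\Big\{C_Hz+C''_{EE}q^+,\ \frac{C_0}{\ell}z+C_{EE}q^+\Big\},\qquad
e_0=\frac{c^*(\lceil q\rceil)}{1-\kappa},
\]
where $c^*(j)\ge1$ is the maximum over $\xi$ of the $j$-th positive eigenvalue $d_j^+(\xi)$ of $D_\xi$.

\subsection{Ground state energy and main result}

Let $P^\pm_\gamma=\one_{\R_\pm}(D_\gamma)$. The admissible sets and the ground state energy are
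\[
\Gamma^+_{\le q}=\{\gamma\in\Gamma_{\le q}:\ \gamma=P_\gamma^+\gamma P_\gamma^+\},\qquad
\Gamma_q^+=\Gamma^+_{\le q}\cap\Gamma_q,\qquad
I_q=\inf_{\Gamma_q^+}\cE .
\]

\begin{assumption}\label{ass}
$\ \kappa+\alpha\,C_{EE}\max\{q,\tfrac12\}<1$.
\end{assumption}

\begin{theorem}[Existence of a ground state]\label{th:main}
Under Assumption~\ref{ass}, the set $\Gamma_q^+$ is not empty and $I_q$ is attained. Every minimizer $\gamma$ satisfies
\begin{equation}\label{eq:scf}
\gamma=\one_{[0,\nu)}(D_\gamma)+\delta,\qquad 0\le\delta\le\one_{\{\nu\}}(D_\gamma),
\end{equation}
for some $\nu$ such that
\begin{equation}\label{eq:nu}
\max\{\lambda_0,1-\kappa\}\le\nu\le(1+\kappa)\,c^*(\lceil q\rceil)\le e_0 .
\end{equation}
\end{theorem}

\begin{remark}[Theorem~\ref{th:main} contains the main theorem of \cite{CMPS}]
Let
\begin{equation}\label{eq:c0}
c_0=1-\kappa-\frac\alpha2C_{EE}q^+ .
\end{equation}
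The hypotheses of \cite[Section 2.3]{CMPS} are
\[
c_0>0\quad\text{and}\quad 2a\sqrt{\max\{c_0^{-1}e_0q,1\}\,q^+}<1,\qquad\text{with }\ a=\frac\alpha2C_{EE}(1-\kappa)^{-1/2}\lambda_0^{-1/2}.
\]
If $q\le\frac12$, the first one is Assumption~\ref{ass}. If $q>\frac12$, we square the second one and use $c_0\le1$, $\lambda_0\le1$, $q^+\ge q$ and $e_0\ge(1-\kappa)^{-1}$:
\[
1>\frac{\alpha^2C_{EE}^2\,e_0\,q\,q^+}{(1-\kappa)\lambda_0c_0}\ge\Big(\frac{\alpha C_{EE}\,q}{1-\kappa}\Big)^2 .
\]
This is again Assumption~\ref{ass}.
\end{remark}

\begin{remark}
For $\ell=1000$, the values $C_G\approx2.011$ and $C_{EE}\approx C'_{EE}\approx2.052$ are computed in \cite[Appendix D]{CMPS}. With these values and $\alpha=1/137$, Assumption~\ref{ass} holds for $q=z\le22$, whereas the range in \cite{CMPS} is $q=z\le17$. We do not repeat the numerical evaluation of the constants, which plays no part in the proof.
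\end{remark}

\section{Sketch of proof of Theorem~\ref{th:main}}

Assumption~\ref{ass} is in force from now on. It implies that $\kappa<1$ and $c_0>0$. Following \cite{Sere,CMPS}, we relax the charge constraint. We fix any $\mu>e_0$ and set
\[
\cF(\gamma)=\cE(\gamma)-\mu\,\tr[\gamma],\qquad J_{\le q}=\inf_{\Gamma^+_{\le q}}\cF .
\]
The set $\Gamma^+_{\le q}$ contains $0$, so $J_{\le q}\le0$.

\begin{theorem}[The penalized problem]\label{th:pen}
The infimum $J_{\le q}$ is attained. Every minimizer $\gamma$ satisfies $\tr[\gamma]=q$, \eqref{eq:scf} and \eqref{eq:nu}.
\end{theorem}

Since $\cF=\cE-\mu q$ on $\Gamma_q^+$, this shows that $I_q=J_{\le q}+\mu q$ and that the two problems have the same minimizers. Theorem~\ref{th:main} follows.

\medskip
\noindent\textbf{Strategy for the proof of Theorem~\ref{th:pen}.}
Both the existence of a minimizer and its equation come from two identities. The first is the expansion
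\begin{equation}\label{eq:expand}
\cF(\gamma+h)=\cF(\gamma)+\tr[(D_\gamma-\mu)h]+\frac\alpha2\tr[V_hh].
\end{equation}
The second describes what happens to a state when the mean field changes:
\begin{equation}\label{eq:blocks}
\text{if }\ g=P^+_\gamma gP^+_\gamma\ \text{ and }\ \Theta=P^+_\gamma-P^+_\sigma,\quad\text{then}\quad
P^-_\sigma g=\Theta g\ \text{ and }\ P^-_\sigma gP^-_\sigma=\Theta g\Theta .
\end{equation}
For existence, we apply them to a minimizing sequence and its weak limit, and compactness gives $\Theta\to0$. For the equation, we apply them to a perturbation of size $t$ of a minimizer. Then $\Theta=O(t)$, and restoring the constraint costs only $O(t^2)$ in energy.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:est} contains the compactness lemma and the linear theory. The first-order condition is derived in Section~\ref{sec:lin}, and the proof is completed in Section~\ref{sec:proof}. The Hardy-type estimates are proved in Appendix~\ref{app}.

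\section{Fundamental estimates}\label{sec:est}

\subsection{Hardy-type estimates and compactness of the potential}

\begin{lemma}[Hardy-type estimates]\label{lem:hardy}
There are constants, depending only on $\ell$, for which \eqref{eq:const} and \eqref{eq:const2} hold. The bilinear form $\tr[V_hg]$ is symmetric on $Z$. Moreover, for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{eq:eps}
\big\|V_h|D|^{-1}\big\|\le\varepsilon\|h\|+C_\varepsilon\|h\|_1\qquad\text{for all }h\in Z .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app}. The symmetry justifies \eqref{eq:expand}. The small coefficient in \eqref{eq:eps} allows us to discard high momenta, although they are not small in operator norm.

\begin{lemma}[Compactness of the potential]\label{lem:compact}
If $(h_n)$ is bounded in $Z$ and $h_n\wto0$, then $\tr[h_n]\to0$ and $\|V_{h_n}|D|^{-1}\|\to0$.
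\end{lemma}

\begin{proof}
Let $\Pi=\one_{[0,R]}(|D|)$, which belongs to $\mathfrak S_{1,1}$. Writing $h-\Pi h\Pi=(1-\Pi)h+\Pi h(1-\Pi)$ and using \eqref{eq:eps}, we get
\[
\|h-\Pi h\Pi\|_1\le2R^{-1/2}\|h\|_X,\qquad
\big\|V_{h-\Pi h\Pi}|D|^{-1}\big\|\le2\big(\varepsilon+C_\varepsilon R^{-1/2}\big)\|h\|_Z .
\]
We may take $\varepsilon$ small and then $R$ large. Hence it suffices to treat the case $h_n=\Pi h_n\Pi$, with $R$ fixed. In that case $\tr[h_n]=\tr[\Pi h_n]\to0$.

In the plane wave basis of the fibers, $h_n$ is a finite sum
\[
h_n=\sum_{K\in\cL^*,\ |K|\le2R}e^{iK\cdot x}\,f_{n,K}(-i\nabla).
\]
The $4\times4$ matrices $f_{n,K}(p)$ are the matrix elements of $h_n$ between the momenta $p$ and $p+K$. They are bounded by $\|h_n\|$, vanish outside the ball $B_R$, and tend to $0$ weakly-$*$ in $L^\infty(B_R)$. Inserting this sum in \eqref{eq:GW} and \eqref{eq:Wh} gives
\[
\rho_{h_n}*G_\ell=\frac1{2\pi^2}\sum_{K\ne0}\frac{e^{iK\cdot x}}{|K|^2}\int_{B_R}\Tr_{\C^4}f_{n,K}(p')\,dp',\qquad
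W_{h_n}=\frac1{2\pi^2}\sum_Ke^{iK\cdot x}F_{n,K}(-i\nabla),
\]
where
\[
F_{n,K}(p)=\int_{B_R}\frac{f_{n,K}(p')}{|p-p'|^2}\,dp' .
\]
Thus $\rho_{h_n}*G_\ell\to0$ uniformly. The map $p\mapsto|p-\cdot|^{-2}$ is continuous from $\R^3$ to $L^1(B_R)$ and tends to $0$ at infinity, so its range is relatively compact. A bounded weakly-$*$ null sequence in $L^\infty$ converges uniformly on compact subsets of $L^1$. Therefore $F_{n,K}\to0$ uniformly on $\R^3$, and $\|V_{h_n}\|\to0$.
\end{proof}

\subsection{Spectral properties of the mean-field operator}

Let $\gamma\in\Gamma_{\le q}$. Since $\tn\gamma\le q^+$, \eqref{eq:const} gives $\|(D_\gamma-D)|D|^{-1}\|\le\kappa<1$. By the Kato--Rellich theorem, $D_\gamma$ is self-adjoint on $H^1$. We have $(1-\kappa)^2D^2\le D_\gamma^2\le(1+\kappa)^2D^2$, and the square root is operator monotone. Hence
\begin{equation}\label{eq:equiv}
\big\|DD_\gamma^{-1}\big\|\le\frac1{1-\kappa},\qquad
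(1-\kappa)|D|\le|D_\gamma|\le(1+\kappa)|D|,\qquad
\|P^\pm_\gamma\|_{\cB}^2\le\frac{1+\kappa}{1-\kappa}.
\end{equation}
In particular, the Courant--Fischer principle in each fiber shows that $\one_{[0,s]}(|D_\gamma|)\in\mathfrak S_{1,1}$ for every $s$.

\begin{lemma}[Positive eigenvalues]\label{lem:eig}
For $\gamma\in\Gamma_{\le q}$, the function $N(s)=\tr[\one_{[0,s]}(D_\gamma)]$ vanishes for $s<\max\{\lambda_0,1-\kappa\}$, and $N\big((1+\kappa)c^*(\lceil q\rceil)\big)\ge q$.
\end{lemma}

\begin{proof}
Let $B_0\le B_1$ be symmetric operators with $\|B_i|D|^{-1}\|<1$. Then $A_t=D+(1-t)B_0+tB_1$ is invertible for $t\in[0,1]$, and $\frac{d}{dt}A_t^{-1}=-A_t^{-1}(B_1-B_0)A_t^{-1}\le0$. Thus $A_1^{-1}\le A_0^{-1}$.

Put $b=\min\{\kappa,1-\lambda_0\}$. By \eqref{eq:interp} and \eqref{eq:const2}, we have $-b|D|\le D_\gamma-D\le\kappa|D|$. Consequently
\[
(D+\kappa|D|)^{-1}\le D_\gamma^{-1}\le(D-b|D|)^{-1}\le(1-b)^{-1}.
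\]
The upper bound proves the first claim. The lower bound compares compact operators in each fiber. By the Courant--Fischer principle, $D_{\gamma,\xi}$ has at least $j$ eigenvalues in $(0,(1+\kappa)d_j^+(\xi)]$. We take $j=\lceil q\rceil$.
\end{proof}

\begin{lemma}[Spectral projectors]\label{lem:proj}
Let $L=\dfrac{\alpha C_{EE}}{2(1-\kappa)}$. There is a constant $C$ such that, for all $\gamma,\sigma\in\Gamma_{\le q}$,
\[
\|P^+_\gamma-P^+_\sigma\|\le L\,\tn{\gamma-\sigma},\qquad
\|P^+_\gamma-P^+_\sigma\|_{\cB}\le C\,\big\|V_{\gamma-\sigma}|D|^{-1}\big\| .
\]
\end{lemma}

\begin{proof}
For an invertible self-adjoint operator $A$, the spectral theorem gives
\[
\operatorname{sgn}(A)\,u=\lim_{T\to\infty}\frac1\pi\int_{-T}^T(A-is)^{-1}u\,ds,\qquad
\int_\R\big\||A|^{1/2}(A-is)^{-1}u\big\|_{L^2}^2\,ds=\pi\|u\|_{L^2}^2 .
\]
The first formula and the resolvent identity yield, in the weak sense,
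\[
P^+_\gamma-P^+_\sigma=-\frac\alpha{2\pi}\int_\R(D_\gamma-is)^{-1}\,V_{\gamma-\sigma}\,(D_\sigma-is)^{-1}\,ds .
\]
The second formula and the Cauchy--Schwarz inequality then give, for $\theta\in\{0,\frac12\}$,
\[
\big\||D_\gamma|^{\theta}(P^+_\gamma-P^+_\sigma)|D_\sigma|^{-\theta}\big\|
\le\frac\alpha2\,\big\||D_\gamma|^{\theta-\frac12}\,V_{\gamma-\sigma}\,|D_\sigma|^{-\theta-\frac12}\big\| .
\]
For $\theta=0$, the right-hand side is at most $\frac{\alpha}{2(1-\kappa)}\||D|^{-1/2}V_{\gamma-\sigma}|D|^{-1/2}\|$ by \eqref{eq:equiv}, and the first estimate follows from \eqref{eq:const}. The second follows from the two values of $\theta$, together with \eqref{eq:equiv} and \eqref{eq:interp}.
\end{proof}

\begin{corollary}[Weak limits]\label{cor:limit}
Let $(\gamma_n)$ be a sequence in $\Gamma_{\le q}$, bounded in $Z$. Along a subsequence, $\gamma_n\wto\gamma$ for some $\gamma\in\Gamma_{\le q}$, and
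\begin{gather*}
\tr[\gamma_n]\to\tr[\gamma],\qquad
\big\|V_{\gamma_n-\gamma}|D|^{-1}\big\|\to0,\qquad
\|P^+_{\gamma_n}-P^+_\gamma\|_{\cB}\to0,\\
\liminf_{n\to\infty}\tr[\,|D_\gamma|\gamma_n]\ge\tr[\,|D_\gamma|\gamma].
\end{gather*}
\end{corollary}

\begin{proof}
The Banach--Alaoglu theorem provides a limit $\gamma\in Y$ with $0\le\gamma\le1$. For $g\ge0$ and $A=|D|$, we have $\tr[Ag]=\sup_s\tr[A\one_{[0,s]}(A)g]$, which is a supremum of weakly-$*$ continuous functions of $g$. Hence $\|\gamma\|_X\le\liminf\|\gamma_n\|_X$ and $\gamma\in Z$. Lemma~\ref{lem:compact} gives the first two limits, so $\gamma\in\Gamma_{\le q}$, and Lemma~\ref{lem:proj} gives the third. The same supremum formula with $A=|D_\gamma|$ proves the last claim.
\end{proof}

\subsection{Minimizers of the linearized problem}

\begin{lemma}\label{lem:bathtub}
Suppose that $\gamma\in\Gamma^+_{\le q}$ satisfies
\begin{equation}\label{eq:first}
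\tr[(D_\gamma-\mu)(g-\gamma)]\ge0\qquad\text{for all }g\in\Gamma_{\le q}\text{ such that }g=P^+_\gamma gP^+_\gamma .
\end{equation}
Then $\tr[\gamma]=q$, and \eqref{eq:scf} and \eqref{eq:nu} hold.
\end{lemma}

\begin{proof}
The function $N$ of Lemma~\ref{lem:eig} is finite, non-decreasing and right-continuous. By that lemma, $\nu=\min\{s:N(s)\ge q\}$ exists and satisfies \eqref{eq:nu}. Let $\pi_<$, $\pi_=$ and $\pi_>$ be the spectral projectors of $D_\gamma$ on $[0,\nu)$, $\{\nu\}$ and $(\nu,\infty)$. Since $\tr[\pi_<]\le q\le N(\nu)$, there is $\theta\in[0,1]$ such that $g=\pi_<+\theta\pi_=$ satisfies $\tr[g]=q$. By \eqref{eq:equiv}, $g\in\Gamma_q$. As $P^-_\gamma\gamma=0$, \eqref{eq:first} reads
\[
0\ge\tr[(D_\gamma-\mu)(\gamma-g)]
=\tr\big[|D_\gamma-\nu|\,\pi_<(1-\gamma)\pi_<\big]+\tr\big[|D_\gamma-\nu|\,\pi_>\gamma\pi_>\big]+(\mu-\nu)\big(q-\tr[\gamma]\big).
\]
The three terms on the right are non-negative, so they vanish. Since $\mu>\nu$ and $0\le\gamma\le1$, we obtain $\tr[\gamma]=q$, $\gamma\pi_<=\pi_<$ and $\gamma\pi_>=0$. This is \eqref{eq:scf} with $\delta=\pi_=\gamma\pi_=$.
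\end{proof}

\section{Reduction to the linearized problem}\label{sec:lin}

\begin{proposition}[Admissible competitors]\label{prop:competitor}
Let $\gamma\in\Gamma^+_{\le q}$, let $g\in\Gamma_{\le q}$ satisfy $g=P^+_\gamma gP^+_\gamma$, and put $g_t=(1-t)\gamma+tg$. For all small $t>0$ there is $\sigma_t\in\Gamma^+_{\le q}$ such that
\[
\cF(\sigma_t)=\cF(g_t)+O(t^2).
\]
Consequently, every minimizer for $J_{\le q}$ satisfies \eqref{eq:first}.
\end{proposition}

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map from a non-empty closed convex subset of a Banach space into itself has a fixed point if its range is relatively compact.

\begin{proof}
For $\sigma\in\Gamma_{\le q}$ let $\Phi(\sigma)=P^+_\sigma g_tP^+_\sigma$. By \eqref{eq:module} and \eqref{eq:equiv},
\[
\Phi(\sigma)\in\Gamma_{\le q},\qquad\|\Phi(\sigma)\|_Z\le R:=\frac{1+\kappa}{1-\kappa}\max\{\|\gamma\|_Z,\|g\|_Z\}.
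\]
Every fixed point of $\Phi$ lies in $\Gamma^+_{\le q}$. With $\Theta=P^+_\gamma-P^+_\sigma$, the identity \eqref{eq:blocks} gives
\begin{equation}\label{eq:defect}
g_t-\Phi(\sigma)=B+B^*+\Theta g_t\Theta,\qquad B=P^-_\sigma g_tP^+_\sigma=\Theta g_tP^+_\sigma .
\end{equation}

\emph{A fixed point close to $\gamma$.} We have $\|B+B^*\|_1\le2q\|\Theta\|$. Since $B$ is an off-diagonal block, we also have $\|B+B^*\|=\|B\|\le\|\Theta\|$. Let $k=L\max\{2q,1\}$; Assumption~\ref{ass} says precisely that $k<1$. From \eqref{eq:defect}, the bound $\|\Theta\|\le L\tn{\sigma-\gamma}$ and the bound $\tn{g_t-\gamma}\le2q^+t$, we get
\[
\tn{\Phi(\sigma)-\gamma}\le k\,\tn{\sigma-\gamma}+q^+L^2\,\tn{\sigma-\gamma}^2+2q^+t .
\]
Let $M=(2q^++1)/(1-k)$, and take $t\le1$ so small that $q^+L^2M^2t\le1$. If $\tn{\sigma-\gamma}\le Mt$, the right-hand side is at most $kMt+t+2q^+t=Mt$. Hence $\Phi$ maps the set
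\[
\mathcal C_t=\{\sigma\in\Gamma_{\le q}:\ \|\sigma\|_Z\le R,\ \tn{\sigma-\gamma}\le Mt\}
\]
into itself. This set is convex, closed in $Z$, and contains $\gamma$. By \eqref{eq:module}, convergence of $P^+_\sigma$ in the norm $\|\cdot\|_{\cB}$ implies convergence of $\Phi(\sigma)$ in $Z$. Thus $\Phi$ is continuous by Lemma~\ref{lem:proj}, and $\Phi(\mathcal C_t)$ is relatively compact by Corollary~\ref{cor:limit}. Schauder's theorem gives $\sigma_t\in\mathcal C_t$ with $\Phi(\sigma_t)=\sigma_t$.

\emph{Its energy.} Take $\sigma=\sigma_t$ in \eqref{eq:defect} and put $h=g_t-\sigma_t$. Lemma~\ref{lem:proj} and \eqref{eq:const} give $\|\Theta\|_{\cB}=O(t)$. Hence $\|h\|_Z=O(t)$ and $\|\Theta g_t\Theta\|_Z=O(t^2)$. The operator $D_{\sigma_t}-\mu$ commutes with $P^\pm_{\sigma_t}$, so its trace against $B+B^*$ is zero. Expanding at $\sigma_t$ by \eqref{eq:expand}, we find
\[
\cF(g_t)-\cF(\sigma_t)=\tr[(D_{\sigma_t}-\mu)\,\Theta g_t\Theta]+\frac\alpha2\tr[V_hh]=O(t^2).
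\]

If $\gamma$ is a minimizer for $J_{\le q}$, it follows that
\[
0\le\cF(\sigma_t)-\cF(\gamma)=\cF(g_t)-\cF(\gamma)+O(t^2)=t\,\tr[(D_\gamma-\mu)(g-\gamma)]+O(t^2).
\]
Dividing by $t$ and letting $t\to0$ proves \eqref{eq:first}.
\end{proof}

\section{Proof of Theorem~\ref{th:pen}}\label{sec:proof}

For $\gamma\in\Gamma^+_{\le q}$, the estimates \eqref{eq:equiv} and \eqref{eq:const} give
\[
\cF(\gamma)=\tr[\,|D_\gamma|\gamma]-\frac\alpha2\tr[V_\gamma\gamma]-\mu\,\tr[\gamma]\ge c_0\|\gamma\|_X-\mu q ,
\]
with $c_0>0$ as in \eqref{eq:c0}. So $J_{\le q}$ is finite, and any minimizing sequence $(\gamma_n)$ is bounded in $Z$. We pass to the subsequence of Corollary~\ref{cor:limit} and call its limit $\gamma_*\in\Gamma_{\le q}$. The operators $\Theta_n=P^+_{\gamma_n}-P^+_{\gamma_*}$ satisfy $\|\Theta_n\|_{\cB}\to0$.

\emph{The constraint.} By \eqref{eq:blocks}, $P^-_{\gamma_*}\gamma_n=\Theta_n\gamma_n$ tends to $0$ in norm. It also tends weakly-$*$ to $P^-_{\gamma_*}\gamma_*$. Hence $P^-_{\gamma_*}\gamma_*=0$, that is, $\gamma_*\in\Gamma^+_{\le q}$.

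\emph{The energy.} Let $h_n=\gamma_n-\gamma_*$. We insert $D_{\gamma_*}=|D_{\gamma_*}|-2P^-_{\gamma_*}|D_{\gamma_*}|P^-_{\gamma_*}$ in \eqref{eq:expand} and use \eqref{eq:blocks} again:
\[
\cF(\gamma_n)-\cF(\gamma_*)
=\tr[\,|D_{\gamma_*}|h_n]-2\,\tr[\,|D_{\gamma_*}|\Theta_n\gamma_n\Theta_n]-\mu\,\tr[h_n]+\frac\alpha2\tr[V_{h_n}h_n].
\]
By Corollary~\ref{cor:limit}, the first term has a non-negative lower limit and the third tends to $0$. The second is $O(\|\Theta_n\|_{\cB}^2)$. The fourth tends to $0$ because $|\tr[V_{h_n}h_n]|\le\|V_{h_n}|D|^{-1}\|\,\|h_n\|_X$. Therefore $\cF(\gamma_*)\le J_{\le q}$, and $\gamma_*$ is a minimizer.

Finally, every minimizer satisfies \eqref{eq:first} by Proposition~\ref{prop:competitor}. Lemma~\ref{lem:bathtub} shows that its trace per cell is $q$ and that \eqref{eq:scf} and \eqref{eq:nu} hold. This proves Theorem~\ref{th:pen}, and with it Theorem~\ref{th:main}.\qed

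\appendix

\section{Proof of Lemma~\ref{lem:hardy}}\label{app}

\textbf{Splitting of the exchange term.} Fix $\varepsilon>0$ and write
\[
\frac1{|p|^2}=\frac1{|p|^2+\varepsilon^2}+2\pi^2m_\varepsilon(p),\qquad
m_\varepsilon(p)=\frac{\varepsilon^2}{2\pi^2|p|^2(|p|^2+\varepsilon^2)},\qquad\int_{\R^3}m_\varepsilon=\varepsilon .
\]
Inserted in $W_\ell^\infty$, this splits $W_h$ into a short-range part $W_h^{\rm s}$ and a long-range part $W_h^{\rm l}$. In the latter, the average over $\xi'$ and the sum over $p\in\cL^*+\xi-\xi'$ combine into an integral over $\R^3$:
\begin{equation}\label{eq:long}
W_h^{\rm l}=\int_{\R^3}m_\varepsilon(p)\,e^{ip\cdot x}\,h\,e^{-ip\cdot x}\,dp,\qquad\text{so that}\qquad\|W_h^{\rm l}\|\le\varepsilon\|h\| .
\end{equation}
By Poisson's summation formula, $W_h^{\rm s}$ is given by \eqref{eq:Wh} with $W^\infty_\ell$ replaced by
\[
w_\varepsilon(\eta,x)=\sum_{r\in\cL}e^{i\eta\cdot r}\,\frac{e^{-\varepsilon|x+r|}}{|x+r|}.
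\]
We have $|w_\varepsilon(\eta,x)|\le U_\varepsilon(x):=w_\varepsilon(0,x)$. The function $U_\varepsilon$ is even and periodic, and $|x|U_\varepsilon(x)$ is bounded on $Q_\ell$. Hence there is a constant $K_\varepsilon$ such that
\begin{equation}\label{eq:hardy}
\|U_\varepsilon(\cdot-y)\psi\|_{L^2_\xi}\le K_\varepsilon\|D_\xi\psi\|_{L^2_\xi}
\end{equation}
for all $y$, all $\xi$ and all $\psi$ in the domain of $D_\xi$. Indeed, by periodicity the left-hand side may be computed on $y+Q_\ell$. One then applies Hardy's inequality $\||x-y|^{-1}u\|_{L^2}\le2\|\nabla u\|_{L^2}$ to $u=\chi(\cdot-y)\psi$, where $\chi\in C_c^\infty(\R^3)$ equals $1$ on $Q_\ell$.

\medskip
\noindent\textbf{The direct term.} The Fourier coefficients of $G_\ell-U_1$ are $O(|K|^{-4})$, so this function is bounded. Together with $U_1\ge0$, \eqref{eq:hardy} and \eqref{eq:interp}, this gives the constants $C_0$, $C_G$ and $C_H$. Translations commute with $|D|$ and $\|\rho_h\|_{L^1(Q_\ell)}\le\|h\|_1$, so
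\begin{equation}\label{eq:direct}
\big\|(\rho_h*G_\ell)|D|^{-1}\big\|\le C_G\|h\|_1 .
\end{equation}

\medskip
\noindent\textbf{The short-range term.} Write $h_{\xi'}=\sum_j\lambda_j|u_j\rangle\langle u_j|$ with $(u_j)$ orthonormal in $L^2_{\xi'}$. By the Cauchy--Schwarz inequality and \eqref{eq:hardy},
\[
\Big|\int_{Q_\ell}w_\varepsilon(\xi'-\xi,x-y)\,u_j(x)u_j^*(y)\psi(y)\,dy\Big|\le K_\varepsilon\,|u_j(x)|\,\|D_\xi\psi\|_{L^2_\xi}.
\]
We take the $L^2$ norm in $x$, sum with the weights $|\lambda_j|$ and average over $\xi'$. This gives $\|W_h^{\rm s}|D|^{-1}\|\le K_\varepsilon\|h\|_1$. With \eqref{eq:long} and \eqref{eq:direct}, we obtain \eqref{eq:eps} with $C_\varepsilon=C_G+K_\varepsilon$. The choice $\varepsilon=1$ provides $C'_{EE}$, and then \eqref{eq:interp} provides $C_{EE}$.

\medskip
\noindent\textbf{Lower bound and symmetry.} Take $\varepsilon=1$. If $h\ge0$, then all the $\lambda_j$ are non-negative, and the inequality
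\begin{equation}\label{eq:cs}
2\,|\psi(x)||u_j(x)||u_j(y)||\psi(y)|\le|\psi(x)|^2|u_j(y)|^2+|u_j(x)|^2|\psi(y)|^2
\end{equation}
shows that $W_h^{\rm s}\le\rho_h*U_1$. Hence $V_h\ge-\|G_\ell-U_1\|_{L^\infty}\|h\|_1-\|h\|$, which provides $C''_{EE}$.

Finally, let $g,h\in Z$. The integrals defining the direct and short-range parts of $\tr[V_hg]$ converge absolutely. To see this, write $g$ and $h$ as differences of non-negative operators of finite norm $\|\cdot\|_X$, and use \eqref{eq:cs} and $U_1(\cdot-y)\le K_1|D|$. These two parts are therefore symmetric in $g$ and $h$ by Fubini's theorem, because $G_\ell$ is even and $w_1(-\eta,-x)=w_1(\eta,x)$. The long-range part is symmetric by \eqref{eq:long}, because $m_1$ is even.\qed

\end{document}
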